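# Gaps and Accumulation in the Degrees of Freedom of Two-Unicast Wireless Networks with Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of values taken by the sum degrees of freedom (DoF) of layered two-unicast wireless networks with delayed channel state information at the transmitters (CSIT). The values recorded so far are $2(1-1/k)$ and their limit $2$. We introduce *bottleneck ladders*, which impose tight outer bounds with non-integer slopes. Using them, we show that every number $2-1/r$, $r\ge2$, is a limit point of infinite order of the set of DoF values. We also prove, for arbitrary connectivity, that no network has sum DoF strictly between $4/3$ and $7/5$. Thus the three smallest positive values are exactly $1$, $4/3$ and $7/5$.

## I. Introduction

Cut-set bounds essentially describe what a network can do for a single flow [1]. With two flows, the wireline problem is already as hard as the general multiple-unicast problem [2]. For wireless networks, one therefore often asks for the high-power slope of the capacity, the DoF.

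With instantaneous CSIT, Shomorony and Avestimehr [3] showed that the positive sum DoF values of layered two-unicast networks are $1$, $3/2$ and $2$. Under fast fading, however, the channel state reaches the transmitters late. It remains useful, because overheard interference can be reconstructed and sent again [4], [5].

For two-unicast networks with delayed CSIT, Wang and Diggavi [6] proved that a sum DoF above $1$ is at least $4/3$. Vahid, Shomorony and Calderbank [7] introduced bottleneck nodes and realized every value in
$$\mathcal S=\{2(1-1/k):k\ge1\}\cup\{2\}.$$
Vahid [8] later sharpened the bottleneck bound, with the same set of values. Two simple descriptions of the full set suggest themselves. Is it just $\mathcal S$, or a similar sequence? Or is it dense in $[4/3,2]$?

We show that neither is correct. First, we determine the DoF region of networks in which interference is created and partly removed over many hops. Their sum DoF values accumulate to infinite order. Second, we characterize the networks with sum DoF $4/3$, and show that every network exceeding $4/3$ reaches $7/5$.

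## II. Problem Setting

We use the model of [7]. The network is a layered directed graph with first layer $\{s_1,s_2\}$ and last layer $\{d_1,d_2\}$. Source $s_i$ has a message $M_i$ for $d_i$. A node $v$ with parent set $\mathcal I(v)$ receives
$$Y_v[t]=\sum_{u\in\mathcal I(v)}h_{uv}[t]X_u[t]+Z_v[t].$$
The noises are independent standard Gaussians, and the inputs have average power at most $P$. The real gains are independent across edges and i.i.d. in time, with absolutely continuous laws of finite variance. At time $t$, a node knows its past outputs, all past gains, and its current incoming gains.

The DoF $D_i$ is the rate of pair $i$ divided by $\frac12\log P$, as $P\to\infty$. We write $D_\Sigma$ for the supremum of $D_1+D_2$, and $\mathcal D$ for the set of values of $D_\Sigma$ over all networks. We discard nodes that lie on no path from a source to a destination. We also assume that each $s_i$ reaches $d_i$, since otherwise $D_\Sigma\in\{0,1\}$.

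**Linear schemes.** In one block, $s_i$ has $k_i$ symbols and each hop is used for $n$ slots in total. Without noise, a signal is a vector in $W=W_1\oplus W_2$, where $\dim W_i=k_i$. Let $\pi_i$ be the projection onto $W_i$. A node $v$ *holds* the span $V_v$ of its receptions, and *decodes* $W_i$ if $W_i\subseteq V_v$.

A *generic* vector of a subspace is a fresh nondegenerate Gaussian vector in it, and statements about dimensions hold almost surely. We often use *specialization*. Minors are polynomials in the gains, so if certain gains do not influence the vectors being sent, any choice of their values gives a lower bound on a rank. In particular, we may let a node hear one chosen parent per slot.

A scheme in which both destinations decode almost surely achieves $(k_1/n,k_2/n)$. Indeed, pipelining the blocks lets a block pass through the layers a fixed number of times at vanishing cost. To restore the noise, fix $B$ and silence a node whenever one of its coefficients, or an earlier gain of the block, exceeds $B$ in magnitude. Symbols of power $P/C(B)$ then meet the power constraint. With probability tending to $1$ as $B\to\infty$, nobody is silenced and all gains and decoding coefficients are at most $B$. The destinations recognize these blocks, and in them they see their symbols in noise of bounded variance. Finally, the shared randomness can be fixed.

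## III. Main Results

For a sequence $\mathbf m=(m_0,\dots,m_L)$ of integers $m_\ell\ge2$, with $L\ge 0$, put
$$\lambda_\ell=\prod_{s=\ell+1}^{L}\Big(1-\frac1{m_s}\Big),\qquad \theta_\ell=\prod_{s=\ell}^{L}\frac{\lambda_s}{1+\lambda_s},\qquad \sigma=\sum_{\ell=1}^L\theta_\ell,$$
$$\rho(\mathbf m)=\frac{1+\sigma}{1-\sigma-\lambda_{-1}\theta_1}.\tag{1}$$
Each factor of $\theta_\ell$ is at most $1/2$. Hence the denominator is at least $2^{-L}/m_0$, and $\rho\le m_0(2^{L+1}-1)$. We call $\mathbf m$ *admissible* if $m_\ell\ge\rho(\mathbf m)$ for $1\le\ell\le L$.

A *limit point of infinite order* of a set belongs to its set of limit points, to the set of limit points of that set, and so on.

**Theorem 1.** *For every admissible $\mathbf m$ and every integer $r\ge2$, with $\rho=\rho(\mathbf m)$, the set $\mathcal D$ contains*
$$2-\frac1\rho\qquad\text{and}\qquad 2-\frac{\rho+r-2}{\rho r-1}.\tag{2}$$
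*Consequently, each of $3/2,\,5/3,\,7/4,\dots$ and $2$ is a limit point of infinite order of $\mathcal D$. Every left neighborhood of such a point contains a subset of $\mathcal D$ of order type $\omega^\omega$.*

For $L=0$ we have $\rho=m_0$. This case contains all values of $\mathcal S$ in $(1,2)$ and follows from the methods of [7]. For example, $m_0=3$ and $r=2$ give $7/5$. The cases $L\ge1$ need a new outer bound and a new scheme.

To state the second result, we recall two notions. A $d_i$-*cut* is a node that lies on every path from the sources to $d_i$. Write $\bar i=3-i$.

- A $d_i$-cut is *omniscient* if it, or one of its parents, separates $s_{\bar i}$ from both destinations. If such a node exists then $D_\Sigma=1$, and otherwise $D_\Sigma\ge4/3$ [6].
- A $d_i$-cut is an *$r$-bottleneck* if some set of its parents separates $s_{\bar i}$ from both destinations and has a transfer matrix of rank $r$ to the next layer. Then $rD_i+D_{\bar i}\le r$ [8, Theorem 2].

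**Theorem 2.** *A network without an omniscient node has $D_\Sigma=4/3$ if both destinations have a $2$-bottleneck, and $D_\Sigma\ge7/5$ otherwise. Hence*
$$\mathcal D\cap[0,7/5]=\{0,\ 1,\ 4/3,\ 7/5\}.$$

## IV. Motivating Examples

### A. Halving interference without a spare slot

Suppose a relay holds $b_1+a_1$ and $b_2+a_2$, where the $a_i$ are interference. Its child also hears a helper that knows the $a_i$. In the first slot, the relay sends $b_1+a_1$ and the helper sends $a_2$. Up to scale, the child receives $b_1+(a_1+ha_2)$. After learning $h$, the relay alone sends $(b_1+hb_2)+(a_1+ha_2)$.

The child has two independent equations in the $b_i$, but only one dimension of interference. This is a form of retrospective alignment [5].

### B. When the helpers carry their own flow

Halving requires the helpers to send vectors from the existing interference space. If they must also deliver all of $W_1$, the two tasks compete.

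Let $36$ symbols of $W_1$ cross the path of the second flow twice in a block of $36$ slots, first with two transmitters and then with six. The first crossing creates $18$ dimensions of interference. At the second crossing, the other $18$ dimensions of $W_1$ need three slots, which raises the total to $21$.

If the second flow leaves $\delta$ slots spare, the first affected relay can cancel $\delta$ dimensions and the second can dispose of $2\delta$. This suggests $\delta=7$ and $D_\Sigma=65/36\notin\mathcal S$. The next two sections confirm this, with $\rho(2,6)=36/7$.

## V. Bottleneck Ladders

**Definition 1.** The *ladder* of $\mathbf m$ has stages $\ell=0,\dots,L$, each of three hops.

- Its upper part runs from $s_1$ to $d_1$. In stage $\ell$, a single node feeds a set $T_\ell$ of $m_\ell$ nodes. Each of these has its own child, and these children feed the single node that ends the stage and begins the next.
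- Its lower part is a path from $s_2$ to $d_2$. Let $c_\ell$ be the lower node in the layer after $T_\ell$. Every node of $T_\ell$ also has an edge to $c_\ell$.

**Theorem 3.** *Every ladder satisfies $D_1\le\rho(\mathbf m)(1-D_2)$. This remains true if further layers are appended, provided $c_L$ remains a $d_2$-cut.*

For $\mathbf m=(2,m)$ we have $\rho<6$, whereas the bottleneck bound for this network becomes vacuous as $m\to\infty$.

The proof has three steps. We make the network deterministic, compare the entropy of an input with that of an output, and then follow the interference along the lower path.

The first step uses Wilson's layered coupling [9]. For each node and time, draw independently $\xi$ uniform on $[0,1)$ and $\Delta$ distributed as twice a $\chi_3$ variable. If $S$ is the noiseless received signal, define the output as the unique point of $\Delta(\xi+\mathbb Z)$ in $[S-\Delta/2,S+\Delta/2)$.

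Let $\Omega$ collect all gains, all pairs $(\Delta,\xi)$, and any randomness of the code. It is independent of the messages. **All entropies in this section are conditioned on $\Omega$.** Write $\bar X=\lfloor X\rfloor$.

**Lemma 1.** *This construction has the law of the Gaussian network. Given $\Omega$, all signals are functions of the messages, and*
$$H(Y_v^n)\le\tfrac n2\log P+O(n),\qquad H\big(Y_v[t]\mid\bar X_{\mathcal I(v)}[t]\big)=O(1).$$

*Proof.* Given $\Delta$, $S$ and the past, $Y-S$ is uniform on $[-\Delta/2,\Delta/2)$. A coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$, so this mixture is standard Gaussian.

The first bound follows from $H(K)\le\log(1+E|K|)+O(1)$ for integer $K$, Jensen's inequality, and $E[1/\Delta]<\infty$. For the second, the rounded inputs leave at most $2+\sum_u|h_{uv}[t]|/\Delta$ possible outputs. ∎

The second step adapts the aligned image sets argument of Davoodi and Jafar [10] to possibly unbounded densities.

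**Lemma 2.** *Let $v\in\mathcal I(c)$. For each $t$, let $C_t$ be a function of the messages and of $\Omega$ that does not depend on $h_{vc}[t]$. Then*
$$\sum_{t\le n}H(\bar X_v[t]\mid C_t)\le\sum_{t\le n}H(Y_c[t]\mid C_t)+n\,o(\log P).$$

*Proof.* Fix $t$, $C_t$, and all of $\Omega$ except $h=h_{vc}[t]$. The noiseless signal is $hX+V$, where $X=X_v[t]$ and $(X,V)$ is independent of $h$. Write $(X,V)=\psi(\bar X,T)$ with $T$ independent of $(\bar X,h)$. Then
$$H(Y\mid h)\ge H(Y\mid h,T)=H(\bar X)-H(\bar X\mid Y,h,T).$$

Let $\mathcal A$ be the set of values $k$ of $\bar X$ for which $\psi(k,T)$ produces the output $Y$. Let $\mathcal E$ be the event that the density of $h$, evaluated at $h$, is at most $\log P$. Note that $\Pr(\mathcal E^c)\to0$.

If $k\in\mathcal A$ and $|k-\bar X|\ge2$, then $h$ lies in an interval of length at most $2\Delta/(|k-\bar X|-1)$ determined by $(k,\bar X,T)$. Put $w(k)=(1+|k|/\sqrt P)^{-2}$. Splitting the sum at $|k-\bar X|=\sqrt P$ gives
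$$E\Big[\mathbf 1_{\mathcal E}\sum_{k\in\mathcal A}w(k)\Big]=O(1+\Delta\log^2P).$$
On $\mathcal E$, encode $\bar X$ using the distribution on $\mathcal A$ proportional to $w$. This yields
$$H(\bar X\mid Y,h,T)\le2\log\Big(1+\frac{E|\bar X|}{\sqrt P}\Big)+\log O(1+\Delta\log^2P)+\Pr(\mathcal E^c)H(\bar X).$$
By Jensen's inequality and the power constraint, the average of the right side over $t$ and the fixed variables is $o(\log P)$. ∎

Now fix codes achieving $(D_1,D_2)$, and put $D=D_1$ and $\delta=1-D_2$. We measure entropies in units of $\frac n2\log P$ and pass to subsequential limits, first in $n$ and then in $P$. Let $Y_\ell$ be the output of $c_\ell$, let $Y_{\ell:s}=(Y_\ell,\dots,Y_s)$, and define
$$N_\ell=H(Y_{\ell:L}^n\mid M_2),\qquad p_\ell=\sum_tH\big(Y_\ell[t]\mid Y_{\ell:L}^{t-1},M_2\big).$$

**Lemma 3.** *We have*

1. $N_L\le\delta$;
2. $N_{\ell-1}\le N_\ell+p_\ell+\delta$ *for* $1\le\ell\le L$;
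3. $D-N_\ell\le\lambda_\ell(D-p_\ell)$ *for* $0\le\ell\le L$, *and* $p_0\ge D/m_0$.

*Proof.* (1) Since $c_L$ is a $d_2$-cut, Fano's inequality gives $N_L=H(Y_L^n)-I(M_2;Y_L^n)\le1-D_2$.

(2) Let $X$ be the input of the lower parent of $c_\ell$. Given $M_1$, all upper signals in the ladder are known. By Lemma 1 and Fano's inequality, $H(\bar X^n)\ge D_2$. Also, $\bar X^n$ is a function of $Y_{\ell-1}^n$, so $H(Y_{\ell-1}^n\mid\bar X^n)\le\delta$. Therefore
$$N_{\ell-1}\le\delta+H(\bar X^n,Y_{\ell:L}^n\mid M_2)\le\delta+N_\ell+\sum_tH\big(\bar X[t]\mid Y_{\ell:L}^{t-1},M_2\big).$$
By Lemma 2, the last sum is at most $p_\ell$.

(3) Fix $\ell$. For $s\ge\ell$, let
$$C_{s,t}=\big(Y_{\ell:s-1}[t],Y_{\ell:L}^{t-1},M_2\big),\qquad q_s=\sum_tH(Y_s[t]\mid C_{s,t}),\qquad Q_s=q_\ell+\dots+q_s.$$
Then $Q_\ell=p_\ell$ and $Q_L=N_\ell$. For $s>\ell$, let $O$ be the outputs of the whole layer of $c_s$. These causally determine all outputs of later layers. Fano's inequality and the chain rule give
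$$D\le H(Y_{\ell:s-1}^n,O^n\mid M_2)\le Q_{s-1}+\sum_tH(O[t]\mid C_{s,t}).$$

The input of the lower parent of $c_s$ is determined by $C_{s,t}$. By Lemma 1, the last sum is therefore at most $\sum_{v\in T_s}\sum_tH(\bar X_v[t]\mid C_{s,t})$. The variable $C_{s,t}$ does not depend on the time-$t$ gains into $c_s$, so Lemma 2 bounds this by $m_sq_s$.

Thus $D-Q_s\le(1-1/m_s)(D-Q_{s-1})$, and iteration proves the first claim. For $s=\ell=0$, the lower input is determined by $M_2$, and the same argument gives $D\le m_0p_0$. ∎

*Proof of Theorem 3.* Put $U_\ell=D-N_\ell$. Part (3) gives $p_\ell\le D-U_\ell/\lambda_\ell$. Substituting this into part (2), we obtain
$$U_0\le\lambda_{-1}D,\qquad U_\ell\le\frac{\lambda_\ell}{1+\lambda_\ell}\,(U_{\ell-1}+D+\delta).\tag{3}$$
Hence $D-\delta\le U_L\le\lambda_{-1}\theta_1D+\sigma(D+\delta)$, which is $D\le\rho\delta$. ∎

## VI. Proof of Theorem 1

We first show that an admissible ladder achieves $(1,1-1/\rho)$. From here on we count symbols per block. Let $k_1=D=n$, $\delta=n/\rho$ and $k_2=n-\delta$. Define $U_\ell$ by equality in (3), and put $p_\ell=n-U_\ell/\lambda_\ell$. Then
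$$p_0=n/m_0,\qquad p_L=\delta,\qquad U_\ell-U_{\ell-1}=p_\ell+\delta.\tag{4}$$
Choose $n$ so that all counts below are integers. The last identity can be written as
$$(1-1/m_\ell)\,p_{\ell-1}=p_\ell+(p_\ell+\delta)/\lambda_\ell-n/m_\ell .$$
Admissibility says that $n/m_\ell\le\delta$ for $\ell\ge1$. Backward induction now shows that the $p_\ell$ decrease. Since $p_0\le n/2$, we get
$$k_2\ge p_0\ge\dots\ge p_L=\delta\ge n/m_\ell\qquad(\ell\ge1).\tag{5}$$

Each block passes through the ladder twice. Lower nodes with one parent simply forward.

**Transmission strategy for the first pass.** Stage $s$ uses $p_s$ slots of the hop into $c_s$. In each of them, the lower transmitter sends a generic combination of the first-pass receptions of $c_{s-1}$, or a generic vector of $W_2$ if $s=0$. By (5) and induction, these $p_s$ vectors have independent $W_2$-components. Let $A_s$ be the span of their $W_1$-components. Let $G_s$ be the span of the $W_1$-components received by $c_s$.

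In stage $0$, the nodes of $T_0$ send generic vectors of $W_1$. Before stage $s\ge1$, form the flag
$$W_1=F_{-1}\supseteq F_0\supseteq\dots\supseteq F_{s-1},\qquad F_\ell=G_\ell+\dots+G_{s-1}.$$
For each $0\le\ell<s$, the nodes of $T_s$ send generic vectors of $F_{\ell-1}$ during $\dim(F_{\ell-1}/F_\ell)/m_s$ slots. Inductively $\dim G_{s-1}=p_{s-1}$, so this uses $(n-p_{s-1})/m_s$ slots. In the remaining slots they send generic vectors of $G_{s-1}$. By (5), the number of remaining slots is between $p_{s-1}/m_s$ and $p_{s-1}$.

The vectors sent by $T_s$ span $W_1$. Their upper children pass a basis to the next upper node by time-sharing. Thus $W_1$ reaches every stage, and finally $d_1$.

Given the lower transmitter's vector, the $W_1$-component of each reception at $c_s$ is generic in the flag space used in that slot. Hence $\dim G_s=p_s$, and adding $G_s$ to $F_\ell$ multiplies its codimension by $1-1/m_s$. At the end of the pass, $F_\ell=G_\ell+\dots+G_L$ has codimension $\lambda_\ell(n-p_\ell)=U_\ell$. By (4),
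$$\dim(F_{\ell-1}/F_\ell)=p_\ell+\delta\quad(\ell\ge1),\qquad\dim F_L=\delta.$$

The same conditional genericity shows that, up to null sets, the generators of $A_\ell$ may be treated as generic vectors of $G_{\ell-1}$ drawn independently of $G_\ell,\dots,G_L$. Since $F_{\ell-1}=G_{\ell-1}+F_\ell$, they are independent modulo $F_\ell$. We can therefore choose $\delta$-dimensional spaces $K_\ell$ with
$$F_{\ell-1}=F_\ell\oplus A_\ell\oplus K_{\ell-1}\quad(1\le\ell\le L),\qquad K_L=F_L.\tag{6}$$

**Transmission strategy for the second pass.** We arrange inductively that $c_\ell$ holds a space $V$ with
$$\pi_2V=W_2,\qquad\pi_1V\subseteq F_\ell,\qquad K_\ell\subseteq V.\tag{7}$$
Suppose this holds for $c_{\ell-1}$. That node picks $k_2-p_\ell$ vectors whose $W_2$-components complete those of its first-pass transmissions to a basis. By (6), it can subtract first-pass transmissions and vectors of $K_{\ell-1}$ so that the $W_1$-components lie in $F_\ell$. For $\ell=0$, the source just completes the basis within $W_2$.

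These vectors go to $c_\ell$ while $T_\ell$ is silent. In the last $\delta$ slots, one node of $T_\ell$ sends a basis of $K_\ell$. The hop has used $n$ slots in total, and (7) holds. Since $K_L=F_L$, node $c_L$ decodes $W_2$.

**The values.** By Theorem 3 and time-sharing, the DoF region of the ladder is the part of the unit square with $D_1\le\rho(1-D_2)$. Its sum DoF is $2-1/\rho$.

Now append the one-stage ladder $(r)$ with the roles of the flows exchanged. Theorem 3 still applies, and the new stage contains an $r$-bottleneck for $d_1$. Decoding at the junction achieves the intersection of the two regions. Its corner is
$$\Big(\frac{\rho(r-1)}{\rho r-1},\ \frac{r(\rho-1)}{\rho r-1}\Big),$$
which gives the second value in (2).

**Accumulation.** Fix $L$ and $m_0=2$. All choices $m_1,\dots,m_L\ge2^{L+2}$ are admissible. By (1), $\rho$ is strictly increasing in each $m_\ell$ and extends continuously to $m_\ell=\infty$.

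A value with $j$ infinite coordinates is the limit of a strictly increasing sequence of values with $j-1$ infinite coordinates. By induction, it is a $j$-fold limit point of admissible values, and each of its left neighborhoods contains a set of them of order type $\omega^j$. For $j=L$, this value is $2^{L+2}-2$, which tends to infinity with $L$.

Both expressions in (2) are continuous and strictly increasing in $\rho$, with limits $2$ and $2-1/r$. Sets of limit points are closed, so these limits have infinite order. Placing sets of type $\omega^L$ in successive disjoint intervals gives type $\omega^\omega$. ∎

## VII. Proof of Theorem 2

If both destinations have a $2$-bottleneck, the results quoted in Section III give $D_\Sigma=4/3$. For every other network without an omniscient node, we achieve $(3/5,4/5)$ or $(4/5,3/5)$. As in [11] and [6], the coding is random except at the earliest cut of each destination. Unless stated otherwise, $n=5$ and $\{k_1,k_2\}=\{3,4\}$.

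### A. Three lemmas

In *forwarding*, the sources send generic vectors, and each relay repeats in slot $t$ what it received in slot $t$.

**Lemma 4.** *Under forwarding, a node reachable only from $s_i$ holds $W_i$. A node reachable from both sources holds a* mixed *space $V$, meaning that $\dim V=5$ and $\pi_iV=W_i$ for $i=1,2$; thus $\dim(V\cap W_i)=k_i-2$. Within a layer:*

- *the ends of two disjoint paths from the sources hold distinct spaces;*
- *any two distinct spaces sum to $W$;*
- *distinct mixed spaces satisfy $V\cap V'\cap W_i=0$ for $i=1,2$.*

*Proof.* A node receives $\alpha(t)x_1(t)+\beta(t)x_2(t)$, where $x_i(t)$ is the vector sent by $s_i$, and $\alpha,\beta$ are the path polynomials in the slot-$t$ gains. The relations among the $x_i(t)$ form a generic subspace $K_i\subset\mathbb R^5$ of dimension $5-k_i$. For a node reachable from both sources, regard $\gamma=\beta/\alpha$ as a diagonal matrix. Then $\gamma K_1\cap K_2=0$ gives $\dim V=5$.

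By Menger's theorem, $\alpha\beta'-\alpha'\beta\not\equiv0$ exactly when two disjoint paths exist. In that case the two nodes jointly hold $W$. Otherwise they hold the same space.

For distinct mixed spaces, set the gains on the two paths to $1$ and all others to $0$. Exactly one of the nonzero polynomials $\alpha\beta'$ and $\alpha'\beta$ then vanishes. So $\gamma/\gamma'$ is nonconstant, and its five values are distinct.

A Vandermonde specialization now shows that $\gamma K_1+\gamma'K_1$ is a direct sum. It meets the generic $K_2$ trivially, because $2\dim K_1+\dim K_2\le5$. This says that $V\cap V'\cap W_2=0$. The other case is symmetric. ∎

In *generic relaying*, each node sends five generic vectors of its space. A child then holds either the sum of its parents' spaces or a generic five-dimensional subspace of that sum. In particular:

- its projections are the sums of the corresponding projections of its parents;
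- it inherits the property $\dim(V\cap W_2)\ge k_2-2$ from any parent.

**Lemma 5.** *Use generic relaying from a layer $R$ to a set $Q$ in the same or a later layer. For a node set $C$, let $R(C)$ be the nodes of $R$ that have a path to $Q$ avoiding $C$. Then*
$$\dim\sum_{q\in Q}V_q\ge\min_C\Big(5|C|+\dim\sum_{x\in R(C)}V_x\Big).$$

*Proof.* Choose a basis at each node of $R$. The sets of basis vectors that can be routed to $Q$, with at most five paths through each node, form a gammoid. Max-flow min-cut and the matroid intersection theorem [12] give a routable, linearly independent set of the stated size. By König's edge-coloring theorem, the paths in each hop split into five matchings. Specialize the gains and the coding coefficients to this routing. ∎

Finally, consider an ambient space $A\oplus B$ with $\dim A=k$ and $\dim B\ge n-k$. An *aligned hop* toward a node $c$ that wants $A$ has two phases.

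- In the $n-k$ *open* slots, every transmitter sends generic vectors of its space. Let $J$ be the span of the $B$-components received by $c$.
- In the $k$ *closed* slots, each parent $q$ of $c$ sends generic vectors of $V_q\cap(A\oplus J)$. The other transmitters continue as before.

**Lemma 6.** *Suppose the spaces of the parents of $c$ sum to $A\oplus B$, each has $B$-projection $0$ or $B$, and $\dim\sum_q(V_q\cap A)\ge k-2(n-k)$. Then $J$ is a generic $(n-k)$-dimensional subspace of $B$, and $c$ holds $A\oplus J$.*

*Proof.* The open receptions $y_t$ are generic in $A\oplus B$. Let $J_t$ be the span of the first $t$ $B$-components, and put
$$\Gamma_t=\langle y_1,\dots,y_t\rangle+\sum_q\big(V_q\cap(A\oplus J_t)\big).$$
Let $g_t$ be the codimension of $\Gamma_t$ in $A\oplus J_t$, so that $g_0\le2(n-k)$.

Work modulo $\Gamma_t$. The image $\bar A$ of $A$ has dimension $g_t$. The image of each parent's space is either zero or a complement of $\bar A$. If $g_t>0$, two of these complements differ, since together the images span the quotient.

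The generic $B$-component of $y_{t+1}$ therefore has two different lifts to these complements. Moreover, given that component, the difference between $y_{t+1}$ and one lift is generic in $\bar A$. All three vectors lie in $\Gamma_{t+1}$, so $g_{t+1}\le\max(g_t-2,0)$.

Thus $\Gamma_{n-k}=A\oplus J$, and the $k$ closed receptions complete the open ones to a basis. ∎

### B. The earliest cuts

Let $u$ be the earliest $d_1$-cut, in layer $a$, and let $z$ be the earliest $d_2$-cut, in layer $b$. By symmetry, assume $a\le b$. If $b=1$, the flows are separate and $D_\Sigma=2$, so assume $b>1$. By Menger's theorem, two disjoint paths lead from the sources to $\mathcal I(z)$. The same holds for $\mathcal I(u)$ if $a>1$.

Put $\mu_1=\infty$ if $a=1$, or if some $s_2$-reachable node of layer $a-1$ is not a parent of $u$. Otherwise, let $\mu_1$ be the size of a maximum matching from the $s_2$-reachable nodes of layer $a-1$ to layer $a$. In that case $u$ is a $\mu_1$-bottleneck, and it is omniscient if $\mu_1=1$. Define $\mu_2$ symmetrically. Our assumptions give
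$$\mu_1,\mu_2\ge2,\qquad(\mu_1,\mu_2)\ne(2,2).$$

### C. Cuts in different layers

Let $a<b$. Take $(k_1,k_2)=(3,4)$ if $\mu_2\ge3$, and $(4,3)$ otherwise. Use forwarding up to layer $a-1$, aligned hops toward $u$ and $z$, and generic relaying elsewhere. Let $J\subset W_2$ and $J'\subset W_1$ be the interference spaces of the two aligned hops. By Lemmas 4 and 6, $V_u=W_1\oplus J$, where $J=0$ if $a=1$.

Call a node in layer $a$ or later *upper* if it reaches $d_1$. The parents of upper nodes after layer $a$ are upper, so all upper nodes before layer $b$ hold $V_u$. The node $z$ is not upper, since otherwise $u$ would be an earlier $d_2$-cut. All other nodes of layer $b$ are upper.

**Decoding at $z$ when $(k_1,k_2)=(3,4)$.** We claim the following about layer $a$.

1. Every node holds at least two dimensions, and every $s_1$-reachable node has $\pi_1V=W_1$.
2. Some node reaching $z$ has $\dim(V\cap W_2)\ge2$.
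3. The nodes reaching $z$ jointly hold $W$.

Given these claims, Lemma 5 shows that $\mathcal I(z)$ jointly holds $W$. Use claim 3 for $C=\emptyset$, and use claim 1 with the two disjoint paths for $|C|=1$. The other hypotheses of Lemma 6 are inherited under generic relaying, so $z$ decodes $W_2$.

The claims are immediate for $a=1$, so let $a>1$. Since $J$ is a generic plane in $W_2$, it meets each mixed space trivially. Hence the three closed vectors of any $s_1$-reachable transmitter have $W_1$-components spanning $W_1$. Together with the two open slots, this proves claim 1.

Call a transmitter *exceptional* if it is the only $s_2$-reachable parent of $u$. Every other transmitter $v$ sends a spanning set of $V_v$. This needs checking only when $v$ is one of several $s_2$-reachable parents of $u$. Then $J$ is generic given the open vectors of $v$, so their $W_2$-components span $W_2/J$. Its closed vectors span $V_v\cap(W_1\oplus J)$.

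Since $\mu_1\ge2$, there is an edge $o\to x_o$ into layer $a$ such that $x_o\ne u$ and $o$ is $s_2$-reachable and not exceptional. Thus $\pi_2V_{x_o}=W_2$. If $x_o$ is not $s_1$-reachable, it holds $W_2$. Otherwise it holds five dimensions. To see this, let it hear $o$ throughout if $o$ is mixed. If $V_o=W_2$, let it hear $o$ in the open slots and an $s_1$-reachable parent in the closed slots. This proves claim 2.

If $u$ reaches $z$, claim 3 follows from $V_u+V_{x_o}=W$. Otherwise, two disjoint paths to $\mathcal I(z)$ enter layer $a$ by edges $v\to x$ and $v'\to x'$ that avoid $u$. As $V_v+V_{v'}=W$, these edges suffice unless, say, $v$ is exceptional. There are then three possibilities.

- If $v'$ is mixed, the two open vectors of $v$ complete $V_{v'}$ to $W$.
- If $V_{v'}=W_2$, the closed vectors of $v$ do so.
- If $V_{v'}=W_1$, the edges $o\to x_o$ and $v'\to x'$ suffice unless $x_o=x'$. In that case, let $x$ hear $v$, and let $x'$ hear $o$ in the open slots and $v'$ in the closed slots. They obtain $W_1$ and four vectors with independent $W_2$-components.

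**Decoding at $z$ when $(k_1,k_2)=(4,3)$.** Here $\mu_2=2$, so $z$ has an upper parent, and all of layer $a$ reaches $z$. The $W_2$-projection of layer $a$ is onto. This is clear if $\mu_1=\infty$, and otherwise follows from a matching of size three in the open slot. So $\mathcal I(z)$ jointly holds $W$.

Some parent of $z$ holds a nonzero vector $w\in W_2$. If $a>1$, take $w\in J$ at the upper parent. If $a=1$, this property is inherited from $s_2$. The two open receptions of $z$ are generic in $W$. Its three closed receptions are generic in a space containing $J'\oplus\langle w\rangle$. Together they span $J'\oplus W_2$, so $z$ decodes.

We also note that every $s_1$-reachable node before layer $b$ has $\dim\pi_1V\ge2$. Indeed, in the hop toward $u$, the transmissions of each $v$ span at least $V_v\cap W_1$.

**Decoding at $d_1$.** It suffices that the upper nodes of layer $b$ jointly hold $V_u$, because $\dim V_u\le5$. If $\mu_2=\infty$, an upper transmitter sends five generic vectors of $V_u$, and we are done.

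Otherwise, every upper receiver obtains $J'\oplus J$ in the closed slots, since this space has dimension at most $3$. The open receptions of layer $b$ have $W_1$-components spanning $W_1$:

- For $k_1=3$, use a matching of size three in the single open slot.
- For $k_1=4$, use a matching of size two in both open slots. One matched transmitter is upper, and the other has $\dim\pi_1V\ge2$.

The node $z$ contributes only $J'$ to this span. Hence the upper receivers jointly hold $W_1\oplus J$.

### D. Cuts in the same layer

Let $a=b$. The layer is $\{u,z\}$, and $u\ne z$ because there is no omniscient node. The network splits after this layer, so it suffices that $u$ and $z$ decode.

A transmitter into this layer is *shared* if both nodes hear it, and *private* otherwise. Each $\mu_i$ is $2$ or $\infty$. By symmetry assume $\mu_1=\infty$, so that $z$ has a private $s_2$-reachable parent $o$. We use $(k_1,k_2)=(4,3)$ and forwarding up to the transmitters. We write $y_1,y_2$ for the first two receptions of $z$, and $J'$ for the span of their $W_1$-components.

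**Case 1: $\mu_2=\infty$.** Then $u$ has a private $s_1$-reachable parent $o'$. Exchanging the flows if necessary, we may assume that $V_o=W_2$ or that $o$ and $o'$ are both mixed.

Slots 1 and 2 are the first two slots of an aligned hop toward $u$, with interference line $J$. In slots 3–5, only $o'$ and $o$ transmit. They send generic vectors of $V_{o'}\cap(W_1\oplus J)$ and $V_o\cap(J'\oplus W_2)$, respectively.

At $u$, slots 1, 3, 4 and 5 give four independent vectors. By Lemma 6, the generic closed reception of slot 2 completes them to $W_1\oplus J$.

At $z$, slots 3–5 give three independent vectors of $V_o$, which suffices if $V_o=W_2$. Otherwise we need $y_2$ to lie outside the hyperplane $H=V_o+\langle y_1\rangle$. Take a parent $q$ of $z$ with $V_q\ne V_o$, so that $V_q\not\subseteq H$. Since $o'$ is mixed and private, $J$ is generic given $y_1$. Hence $V_q\cap(W_1\oplus J)\not\subseteq H$, and $y_2\notin H$.

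In the remaining cases $\mu_2=2$. There are then at least two $s_1$-reachable transmitters, and all of them are parents of $z$.

**Case 2: the $s_1$-reachable transmitters are not all shared nodes holding one common mixed space.** For $v\in\mathcal I(z)$, put $E_v=V_v\cap W_1$ if $v$ is shared, and $E_v=V_v$ if it is private.

There are distinct $s_1$-reachable nodes $p\in\mathcal I(u)$ and $q\in\mathcal I(z)$ with $E_p+\pi_1E_q=W_1$. Indeed, we can take $V_p=W_1$, or take $q$ private, or take distinct mixed spaces and apply Lemma 4. Both summands have dimension at least two.

In slots 1 and 2, each $v\in\mathcal I(z)$ sends generic vectors of $E_v$, and all other nodes are silent. Then $J'$ is a generic plane in $W_1$. Letting $u$ hear $p$ and $z$ hear $q$ shows that $u$ obtains a complement of $J'$ in $W_1$.

Now replace each transmitter's space $V$ by $\hat V=V\cap(J'\oplus W_2)$. In slots 3–5, run an aligned hop toward $u$ with $A=J'$, $B=W_2$ and $n=3$. We check the hypotheses of Lemma 6. For mixed $V$, the space $\hat V$ has dimension three and projects onto both $J'$ and $W_2$. Distinct spaces satisfy $\hat V+\hat V'=J'\oplus W_2$. This is immediate unless both are mixed. In that case $\pi_1$ is injective on the three-dimensional space $V\cap V'$ by Lemma 4, so $\dim(\hat V\cap\hat V')=1$. The last hypothesis is vacuous. Thus $u$ obtains $J'$ and decodes $W_1$.

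All receptions of $z$ lie in $J'\oplus W_2$, so we need only show that they are independent. Let $z$ hear $o$ in slots 3–5. This suffices if $V_o=W_2$. It also suffices if $V_o$ is mixed and some $E_v+V_o=W$, because $y_1,y_2$ are then independent modulo $V_o$.

By Lemma 4, the only other possibility is that every parent of $z$ either holds the mixed space $V_o$, or is shared and holds $W_2$. There is a parent $w$ of the second kind. Let $z$ hear $w$ in slots 3 and 4, and $o$ in slot 5. The slot-4 vector of $w$ spans the interference line at $u$. That line is generic given the slot-3 vector of $w$, because $\pi_2\hat V_p=W_2$. So these two vectors are independent modulo $V_o$, while slots 1, 2 and 5 span $\hat V_o$.

**Case 3: all $s_1$-reachable transmitters are shared and hold the same mixed space.** Let $p,q$ be two of them. Here $V_o=W_2$, and $u$ has a parent $w$ with $V_w=W_2$.

We switch to $n=10$. Source $s_1$ sends $a_1,\dots,a_8$ in slots 1–8, source $s_2$ sends $b_1,\dots,b_6$ in slots 5–10, and the relays forward. The nodes $p$ and $q$ have the same ratio $\gamma$ in the proof of Lemma 4. So both hold $a_1,\dots,a_4$ and
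$$x_i=a_{4+i}+\gamma_ib_i,\qquad\gamma_i\ne0,\quad1\le i\le4.$$

They deliver a pair of vectors in two slots as in [4]. First each sends one of the two vectors. Then $p$ repeats the combination of them heard by $z$. The $W_1$-components span two dimensions at $u$ and one at $z$.

They do this for $(a_1,a_2)$, $(a_3,a_4)$ and $(x_1,x_2)$. During the third pair, $w$ sends generic vectors of $\langle b_1,\dots,b_4\rangle$, so the interference at $u$ is a generic plane $J$ in that space. The fourth pair is a basis of
$$\{x\in\langle x_1,\dots,x_4\rangle:\pi_2x\in J\},$$
which is complementary to $\langle x_1,x_2\rangle$. In the last two slots, $w$ sends a basis of $J$. Thus $u$ decodes eight symbols.

Meanwhile, $o$ sends generic vectors of $W_2$ in all ten slots. The $W_1$-components at $z$ span only four dimensions. Eliminating them leaves six generic vectors of $W_2$, so $z$ decodes as well.

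This proves $D_\Sigma\ge7/5$ in every case. The value $7/5$ is attained by Theorem 1. ∎

## VIII. Discussion

The set $\mathcal D$ begins with $0,1,4/3,7/5$ and already has a limit point of infinite order at $3/2$. We have not determined all of $\mathcal D$, and we leave two questions open.

1. Is $\mathcal D$ well-ordered? Every limit point constructed here is approached from below. A positive answer would give a gap above every value smaller than $2$, as Theorem 2 does for $4/3$.
2. What is the smallest limit point of $\mathcal D$? The ladders $(2,m)$ with $r=2$ and $m\to\infty$ show that it is at most $16/11$. By Theorem 2, it is at least $7/5$.
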